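\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bg}{\bar g}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\ran}{range}

\title{Exact Diffusion for Distributed Optimization:\\
Full Stability Range and Sharp Convergence Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan, Ying, Zhao and Sayed proved that exact diffusion converges linearly for small step-sizes when one agent has a strongly convex cost. Later work reached an iteration count given by the sum of the condition number and the inverse spectral gap, but required every agent to be strongly convex. We prove this additive bound when the local costs are merely convex and only their aggregate grows quadratically. Our estimate holds on the whole stability range, which we determine exactly for every balanced combination policy, and its worst-case order is optimal. For twice-differentiable costs we also find the exact worst-case asymptotic rate. With convex local costs and step-sizes up to the inverse Lipschitz constants, it is the slower of the centralized gradient descent rate and the square root of the consensus rate. The same analysis gives the exact stability range of EXTRA, which is strictly smaller on every network.
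\end{abstract}

\begin{IEEEkeywords}
distributed optimization, exact diffusion, NIDS, EXTRA, balanced policy, stability range, worst-case rate.
\end{IEEEkeywords}

\section{Introduction and Review of Earlier Results}

Suppose $N\ge2$ agents cooperate to find
\begin{equation}
w^\star=\arg\min_{w\in\RR^M}\ \mathcal J^\star(w),\qquad
\mathcal J^\star(w)=\sum_{k=1}^N q_kJ_k(w),\quad q_k>0,
\end{equation}
where agent $k$ knows only $J_k$. They communicate through a nonnegative primitive matrix $A$ with $A\tran\one=\one$. Let $p$ be its Perron vector, so that $Ap=p$ and $\one\tran p=1$, and put $P=\diag(p)$. As in \cite{partI,partII}, the policy is assumed to be \emph{balanced}: $PA\tran=AP$. The eigenvalues of $\overline A=(I+A)/2$ then lie in $(0,1]$, and $1$ is simple. We write
\begin{equation}
\lambda=\lambda_2(\overline A),\qquad \gamma=(1-\lambda)/\lambda .
\end{equation}
Exact diffusion \cite{partI} uses step-sizes $\mu_k=\mu_oq_k/p_k$ with $\mu_o>0$. It starts from arbitrary $\psi_{k,-1}=w_{k,-1}$ and repeats, for $i\ge0$,
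\begin{align}
\psi_{k,i}&=w_{k,i-1}-\mu_k\nabla J_k(w_{k,i-1}), &&\text{(adaptation)}\label{adapt}\\
\phi_{k,i}&=\psi_{k,i}+w_{k,i-1}-\psi_{k,i-1}, &&\text{(correction)}\label{correct}\\
w_{k,i}&=\textstyle\sum_{j}\overline a_{jk}\phi_{j,i}. &&\text{(combination)}\label{combine}
\end{align}

Theorem 1 of \cite{partII} concerns convex, twice-differentiable costs with $\delta$-Lipschitz gradients, one of which, $J_{k_o}$, is $\nu_{k_o}$-strongly convex. It proves linear convergence for step-sizes of order at most $(1-\lambda)\nu_{k_o}/\delta^2$. The resulting bound on the number of iterations per digit of accuracy is at least of order $(\delta/\nu_{k_o})^2/(1-\lambda)$.

This result has been improved in two directions. First, suppose that \emph{every} $J_k$ is strongly convex, with condition number $\kappa$. Li, Shi and Yan \cite{nids}, who found the recursion independently under the name NIDS, allow $\mu_k<2/\delta_k$, where $\delta_k$ is the Lipschitz constant of $\nabla J_k$. They obtain the count $O(\kappa+1/(1-\lambda))$. Xu, Tian, Sun and Scutari \cite{xu} obtain the rate $\max\{\frac{\kappa-1}{\kappa+1},\sqrt\lambda\}$; see also \cite{alghunaim}, and \cite{lilin} for EXTRA. Second, suppose that only the aggregate cost is (restricted) strongly convex. Y.~Li and Yan \cite{liyan} prove linear convergence for a common step-size below $2/\delta$ and symmetric $A$, which they allow to have negative entries. Their argument passes through the strong convexity constant of a penalized cost, as in \cite{extra}. In that constant the effects of the condition number and of the spectral gap multiply. Finally, for two gradient-tracking methods with strongly convex agents, exact worst-case rates were recently found by Tian, Chai and Xu \cite{tian}. They ask which connectivity allows NIDS to match centralized gradient descent.

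In this article no agent needs to be strongly convex. Theorem~\ref{thm-global} gives a necessary and sufficient step-size condition on each network, with a non-asymptotic rate throughout the stable range. In particular, $O(\kappa+1/(1-\lambda))$ iterations per digit suffice, where $\kappa$ is now computed from the growth constant of the \emph{aggregate} cost. The theorem also improves on \cite{nids,xu} in their own setting: when $\kappa\le1/\gamma$, a smaller step-size gives the count $O(\sqrt{\kappa/\gamma})$. Theorem~\ref{thm-exact} gives the exact worst-case asymptotic rate, and Theorem~\ref{thm-extra} treats EXTRA.

Several ingredients come from earlier work. The energy function is of the type used in \cite{nids}, with the extra disagreement term used for EXTRA in \cite{large,liyan}. Estimating the dual variable through a cross term is standard; see, e.g., \cite{quli}. Comparing a gradient with an average of past iterates is the idea behind Zames--Falb multipliers \cite{zf,lessard}. The passage from summed energy to exponential decay is the Haraux--Komornik argument \cite{komornik}. The main new step is to apply the growth condition only to a moving average of the iterates, which is close to consensus, and to bound the remainder by the dual error.

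\section{Stability and Rate of Exact Diffusion}

\subsection{Assumption and Parameters}

\begin{assumption}[\sc Cost functions]\label{ass}
Each $J_k$ is convex with a $\delta_k$-Lipschitz gradient, $\delta_k>0$. For some $\nu>0$ and all $w$,
\begin{equation}
\mathcal J^\star(w)-\mathcal J^\star(w^\star)\ge\tfrac{\nu}{2}\|w-w^\star\|^2 .
\end{equation}
\end{assumption}

Let $\nu_k\ge0$ be a strong convexity constant of $J_k$; all $\nu_k$ may be zero. We may and do take $\nu\ge\sum_kq_k\nu_k$. The hypothesis of \cite{partII} implies Assumption~\ref{ass} with $\nu=q_{k_o}\nu_{k_o}$. Define
\begin{equation}
m=\min_k\mu_k\nu_k,\qquad \sigma=\mu_o\nu,\qquad \ell=\max_k\mu_k\delta_k .
\end{equation}
Since $\sum_kp_k\mu_kJ_k=\mu_o\mathcal J^\star$, we have $0\le m\le\sigma\le\ell$. With $\Delta=\diag\{\mu_k\delta_k\}$ and $\rho(\cdot)$ denoting the spectral radius, put
\begin{equation}\label{theta}
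\theta=2\rho\big((5I+3A\tran)^{-1}(I+A\tran)\Delta\big).
\end{equation}

\subsection{Error Dynamics}

We give $\RR^{NM}$ the inner product $\ip{x}{y}=x\tran(P\otimes I_M)y$. Norms, gradients, adjoints and the order $\preceq$ on this space refer to it, and $\|x\|_Q^2=\ip{x}{Qx}$. By the balance condition, $W=\overline A\tran\otimes I_M$ is self-adjoint. Introduce
\begin{equation}
K=W^{-1}-I,\qquad S=I+K/4,\qquad L=\Delta\otimes I_M .
\end{equation}
The null space of $K$ consists of the consensus vectors $\one\otimes w$, and the smallest positive eigenvalue of $K$ is $\gamma$. Let $\Pi$ be the orthogonal projector onto $\ran(K)$, let $K^\dagger$ be the pseudo-inverse, and write $\|y\|_*^2=\ip{y}{K^\dagger y}$.

Since $S^{-1}=4(I+3W)^{-1}W$, definition \eqref{theta} reads
\begin{equation}\label{rayleigh}
2\theta=\max_{x\neq0}\ \|x\|_L^2/\|x\|_S^2 .
\end{equation}
Thus $\theta\le\ell/2$, with equality exactly when all $\mu_k\delta_k$ are equal. Finally, for $x=\col\{x^1,\dots,x^N\}$ let
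\begin{equation}
f(x)=\sum_kp_k\mu_k\big[J_k(w^\star+x^k)-J_k(w^\star)-\nabla J_k(w^\star)\tran x^k\big],
\end{equation}
so that $\nabla f(x)=\col\{\mu_k\nabla J_k(w^\star+x^k)-\mu_k\nabla J_k(w^\star)\}$.

\begin{lemma}[\sc Error recursion]\label{lem-rec}
Let $x_i=\col\{w_{k,i}-w^\star\}$ and $y_i=\col\{\psi_{k,i}-w_{k,i}+\mu_k\nabla J_k(w^\star)\}$. For $i\ge-1$,
\begin{equation}\label{rec}
\boxed{\ x_{i+1}=x_i-\nabla f(x_i)-y_{i+1},\qquad y_{i+1}=y_i+Kx_{i+1},\qquad y_i\in\ran(K).\ }
\end{equation}
\end{lemma}
\begin{proof}
The first relation is \eqref{adapt}. In stacked form, \eqref{correct}--\eqref{combine} say that $(I+K)w_{i+1}=\psi_{i+1}+w_i-\psi_i$, which is the second. Since $\sum_kp_k\mu_k\nabla J_k(w^\star)=0$, the vector $y_{-1}$ is orthogonal to $\nul(K)$. Hence every $y_i$ lies in $\ran(K)$.
\end{proof}

The recursion is explicit, because $x_{i+1}=W(x_i-\nabla f(x_i)-y_i)$. For quadratic $f$ it is a linear map on $\RR^{NM}\times\ran(K)$.

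\begin{lemma}[\sc Quadratic costs]\label{lem-quad}
Let $\nabla f(x)=Hx$, where $H$ is self-adjoint and positive definite on $\nul(K)$. The eigenvalues of \eqref{rec} are the numbers $z\ne1$ for which
\begin{equation}\label{Qz}
Q(z)=H-(1-z)I-\frac{z^2}{1-z}K
\end{equation}
is singular. For each of them, some real solution has $\limsup_i\|x_i\|^{1/i}=|z|$.
\end{lemma}
\begin{proof}
An eigenvector satisfies $zx=x-Hx-zy$ and $(z-1)y=zKx$. If $z=1$, then $Kx=0$ and $\ip{x}{Hx}=-\ip{x}{y}=0$, so $x=y=0$. If $z\neq1$, the equations are equivalent to $y=\frac z{z-1}Kx$ and $Q(z)x=0$. In particular $x\ne0$. For the last claim, take the real or the imaginary part of $z^{i+1}(x,y)$.
\end{proof}

When $H=\diag\{H_k\}$, every such solution is a run of the algorithm. Indeed, given $y_{-1}=\col\{y^k\}\in\ran(K)$, the costs
\begin{equation}\label{realize}
J_k(w)=\mu_k^{-1}\big(\tfrac12w\tran H_kw+w\tran y^k\big)
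\end{equation}
have $w^\star=0$ and produce this $y_{-1}$, while $x_{-1}$ is arbitrary.

\subsection{Global Convergence}

We state the main estimate abstractly, so that it also applies to EXTRA.

\begin{lemma}[\sc Energy decay]\label{lem-main}
Let $K\succeq0$ and $L\succ0$ be self-adjoint operators on a Euclidean space, with $S$, $\Pi$ and $\|\cdot\|_*$ defined from $K$ as above. Let $f$ be convex and differentiable with $f(0)=0$. Suppose that, for some $\sigma,\gamma>0$, $m\ge0$, $\omega\ge\sigma/\gamma$ and $\theta<1$:
\begin{itemize}
\item[(a)] $f(x+d)\le f(x)+\ip{\nabla f(x)}{d}+\frac12\|d\|_L^2$ for all $x,d$;
\item[(b)] $f(x)\ge\frac m2\|x\|^2$ for all $x$, and $f(x)\ge\frac\sigma2\|x\|^2$ for $x\in\nul(K)$;
\item[(c)] $K\succeq\gamma\Pi$, \ $\Pi L\Pi\preceq\omega K$ \ and \ $L\preceq2\theta S$.
\end{itemize}
Then, along any solution of \eqref{rec}, the energy $V_i=\|x_i\|^2+\frac12\|x_i\|_K^2+\|y_i\|_*^2$ satisfies
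\begin{equation}
V_i\le e^{1-i/(9T)}\,V_0\quad(i\ge0),\qquad
T=\frac1\sigma+\omega+\frac1{\gamma+m}+\frac1{1-\theta}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app-main}.
\end{proof}

\begin{theorem}[\sc Stability range and linear convergence]\label{thm-global}
Let Assumption~\ref{ass} hold. If $\theta<1$, then for all $i\ge0$
\begin{equation}\label{global}
\boxed{\ \sum_kp_k\|w_{k,i}-w^\star\|^2\le C\,e^{1-i/(9T)},\qquad
T=\frac1\sigma+\frac\ell\gamma+\frac1{\gamma+m}+\frac1{1-\theta},\ }
\end{equation}
where $C=\sum_kp_k\big(9\|w_{k,-1}-w^\star\|^2+\gamma^{-1}\mu_k^2\|\nabla J_k(w^\star)\|^2\big)$.

If $\theta\ge1$, then on the same network and with the same step-sizes there are quadratic costs with Hessians $\delta_kI_M$, and a starting point, for which the iterates do not converge.
\end{theorem}
\begin{proof}
Let $\theta<1$. Lemma~\ref{lem-main} applies with $\omega=\ell/\gamma$, so it suffices to show $V_0\le C$. From $L\prec2S\preceq2W^{-1}$ we get $L^{1/2}WL^{1/2}\prec2I$. As $\overline a_{kk}\ge1/2$, this forces $\ell<4$. Hence $x\mapsto x-\nabla f(x)$ is $3$-Lipschitz. Expanding the squares gives
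\[
V_0\le\|x_0+y_0\|^2+\|y_0-Kx_0\|_*^2=\|x_{-1}-\nabla f(x_{-1})\|^2+\|y_{-1}\|_*^2\le C .
\]

Now let $\theta\ge1$ and take $H=L$. By \eqref{rayleigh}, the largest eigenvalue of $Q(-1)=L-2S$ is nonnegative. On the other hand, $Q(z)\prec0$ for $z<1-\ell$. So $Q(z)x=0$ for some $z\le-1$ and some real $x\ne0$. The solution $x_i=z^{i+1}x$ is realized by \eqref{realize} and does not converge.
\end{proof}

\noindent\textbf{Remark 1 (Step-size range).} The range $\theta<1$ contains the range $\max_k\mu_k\delta_k<2$ of \cite{nids,liyan}. It is strictly larger unless all $\mu_k\delta_k$ coincide.

\smallskip
Substituting two particular step-sizes into \eqref{global} gives the following counts.

\begin{corollary}[\sc Iteration counts]\label{cor-count}
Let $q=p$, $\delta_k=\delta$ for all $k$, and $\kappa=\delta/\nu$.
\begin{itemize}
\item[(i)] The step-size $\mu_o=1/\delta$ gives $T\le\kappa+2/(1-\lambda)$.
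\item[(ii)] If $\nu_k=\nu$ for all $k$ and $\kappa\gamma\le1$, then $\mu_o=\sqrt{\gamma/(\nu\delta)}$ gives $T\le3\sqrt{\kappa/\gamma}+2$.
\end{itemize}
\end{corollary}

When $1-\lambda_N(A)$ is of order one, the count in (ii) has the order of the worst-case communication lower bound of Scaman et al.\ \cite{scaman}. That order is reached by accelerated methods in \cite{scaman,kovalev}. Here it is reached by the unmodified recursion.

\subsection{The Exact Asymptotic Rate}

Let $R(\pi)$ denote the largest modulus of a root of a polynomial $\pi$. Define
\begin{align}
\pi_h(z)&=(z-1)(z-1+h)+\gamma z^2,\\
\chi(z)&=(z-1)(z-1+m)(z-1+\ell)+\gamma z^2(z-1+\sigma),\\
\rho^\star&=\max\{1-\sigma,\ \ell-1,\ R(\pi_m),\ R(\pi_\ell),\ R(\chi)\}.
\end{align}

\begin{theorem}[\sc Exact worst-case rate]\label{thm-exact}
Let Assumption~\ref{ass} hold with $\sigma<\ell<2$, and let each $J_k$ be twice differentiable at $w^\star$. Then, from every starting point,
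\begin{equation}\label{exact}
\limsup_{i\to\infty}\ \max_k\|w_{k,i}-w^\star\|^{1/i}\le\rho^\star .
\end{equation}
Equality is attained by quadratic costs with the same $m,\sigma,\ell,\lambda$ in each of the following cases: on every network, if $m=\sigma$; and on a three-agent network, if $m<\sigma$ and $\lambda\ge1/2$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app-exact} for \eqref{exact}, and Section~\ref{sec-ex} for equality.
\end{proof}

The condition $\lambda\ge1/2$ means $\lambda_2(A)\ge0$. By eigenvalue interlacing, it holds whenever some two agents are not neighbors.

\begin{corollary}[\sc Closed forms and sharpness]\label{cor-exact}
In the setting of Theorem~\ref{thm-exact}:
\begin{itemize}
\item[(i)] If $m=0$ and $\ell\le1$, then
\begin{equation}\label{clean}
\boxed{\ \rho^\star=\max\Big\{1-\mu_o\nu,\ \sqrt{\lambda_2(\overline A)}\Big\}.\ }
\end{equation}
\item[(ii)] We always have $\rho^\star\ge1-8/T$. Hence the exponent in \eqref{global} is optimal in the worst case, up to an absolute constant. If $\mu_k\delta_k=\ell\ge1$ for all $k$, then on \emph{every} network some admissible quadratic costs have rate at least $1-11/T$.
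\item[(iii)] Let $q=p$, $\nu_k=\nu$ and $\delta_k=\delta$ for all $k$, with $\kappa=\delta/\nu>1$ and $\mu_o=2/(\nu+\delta)$. Then $\rho^\star$ equals the optimal gradient descent rate $\frac{\kappa-1}{\kappa+1}$ if and only if $\lambda\le\frac{\kappa-1}{\kappa+3}$.
\end{itemize}
\end{corollary}
\begin{proof}
See Appendix~\ref{app-cor}.
\end{proof}

Part (iii) answers the question of \cite{tian} for twice-differentiable costs. The more restrictive sufficient condition $\sqrt\lambda\le\frac{\kappa-1}{\kappa+1}$ follows from \cite{xu}.

\smallskip
\noindent\textbf{Remark 2 (Scope).} Theorem~\ref{thm-global} is uniform over the function class but loses an absolute constant in the exponent. Theorem~\ref{thm-exact} is exact but asymptotic. We do not prove a bound with rate $\rho^\star$ whose prefactor is uniform over the class.

\subsection{Analytical Examples}\label{sec-ex}

\emph{Identical Hessians.} Take any network and $H=hI$ with $h>0$. By \eqref{Qz}, a consensus vector gives the eigenvalue $1-h$, and an eigenvector of $K$ for $\gamma$ gives the roots of $\pi_h$. Therefore $M=2$ and $H_k=\diag\{\sigma,\ell\}$ produce the eigenvalues $1-\sigma$ and $1-\ell$ and the roots of $\pi_\sigma$ and $\pi_\ell$. If $m=\sigma$, then $\chi(z)=(z-1+\sigma)\pi_\ell(z)$, and equality in \eqref{exact} follows from Lemma~\ref{lem-quad} and \eqref{realize}.

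\emph{Three agents.} Let $m<\sigma<\ell$ and $\lambda\ge1/2$. Choose
\begin{equation}
p_3=\frac{\sigma-m}{\ell-m},\qquad p_1=p_2=\frac{1-p_3}2,\qquad
A=(2\lambda-1)I+2(1-\lambda)p\one\tran .
\end{equation}
This matrix is positive, left-stochastic and balanced, and $K=\gamma\Pi$. Take $q=p$, $\mu_o=1$, $M=3$ and
\[
H_1=H_2=\diag\{\sigma,\ell,m\},\qquad H_3=\diag\{\sigma,\ell,\ell\},
\]
so that $\sum_kp_kH_k=\diag\{\sigma,\ell,\sigma\}$. The first two coordinates behave as in the previous example. In the third coordinate, the agent profile $(1,-1,0)$ gives the roots of $\pi_m$. The profiles $(a,a,b)$ form a plane that is invariant under $H$ and $K$. On this plane $H$ has eigenvalues $m$ and $\ell$, and $\ip{\one}{H\one}=\sigma$, so $(z-1)\det Q(z)=\chi(z)$ there. Hence $\rho^\star$ is attained.

This network also shows three further facts.
\begin{enumerate}
\item The cubic cannot be omitted from $\rho^\star$. For $(m,\sigma,\ell,\lambda)=(0,\frac34,\frac32,\frac12)$ we have $\chi(z)=2z^3-\frac74z^2+\frac12$ and $R(\chi)\approx0.757$. The other four terms are at most $\sqrt\lambda\approx0.707$.
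\item Formula \eqref{clean} stays sharp under the hypothesis of \cite{partII}, where $\sigma=p_{k_o}\mu_{k_o}\nu_{k_o}$. Let $p_3\to1$ and use the scalar Hessians $(0,0,\sigma/p_3)$. The roots of $\pi_0$ have modulus $\sqrt\lambda$, and the cubic has a root in $[1-\sigma/p_3,\,1-\sigma]$.
\item Local convexity cannot be dropped. If we take $m<-\gamma$ in the example, the aggregate cost is still strongly convex. But the roots of $\pi_m$ have product $\lambda(1-m)>1$, so the iterates can diverge.
\end{enumerate}

\section{Comparison with EXTRA}

With the same policy and step-sizes, EXTRA \cite{extra} reads, in stacked form,
\begin{equation}\label{extra}
w_i=Ww_{i-1}-\col\{\mu_k\nabla J_k(w_{k,i-1})\}-\zeta_{i-1},\qquad
\zeta_i=\zeta_{i-1}+(I-W)w_i,
\end{equation}
with $\zeta_{-1}=0$. In \cite{partII} the two methods are compared through sufficient step-size conditions and a two-agent example. We can now compare their true stability ranges. Put
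\begin{equation}
\theta_e=4\rho\big((5I+3A\tran)^{-1}\Delta\big).
\end{equation}

\begin{theorem}[\sc Stability range of EXTRA]\label{thm-extra}
Recursion \eqref{extra} converges to $w^\star$ for all costs satisfying Assumption~\ref{ass} and all starting points if and only if $\theta_e<1$. In that case the squared error is $O(e^{-i/(9T_e)})$, where
\[
T_e=\frac1\sigma+\frac\ell{1-\lambda}+\frac1{\gamma+m}+\frac1{1-\theta_e}.
\]
Moreover, $\theta\le\ell/2<\theta_e$ on every network.
\end{theorem}
\begin{proof}
Let $x_i=\col\{w_{k,i}-w^\star\}$ and $y_i=\zeta_i+\col\{\mu_k\nabla J_k(w^\star)\}$. Then \eqref{extra} becomes
\[
Wx_{i+1}=Wx_i-\nabla f(x_i)-y_{i+1},\qquad y_{i+1}=y_i+(I-W)x_{i+1}.
\]
So $(W^{1/2}x_i,W^{-1/2}y_i)$ obeys \eqref{rec} with $f$ replaced by $f\circ W^{-1/2}$. This function satisfies (a) and (b) of Lemma~\ref{lem-main}, with $L$ replaced by $L_e=W^{-1/2}LW^{-1/2}$. Since $L_e\preceq\ell(I+K)$, we may take $\omega=\ell(1+1/\gamma)=\ell/(1-\lambda)$. Also $WS=(I+3W)/4$, so
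\begin{equation}\label{rayleigh-e}
\max_{x\ne0}\frac{\|x\|_{L_e}^2}{\|x\|_S^2}=\max_{x\ne0}\frac{\|x\|_L^2}{\|x\|_{(I+3W)/4}^2}=2\theta_e .
\end{equation}
For $\theta_e<1$, Lemma~\ref{lem-main} gives the rate. For $\theta_e\ge1$, repeat the last paragraph of the proof of Theorem~\ref{thm-global} with $H=L_e$, using the costs \eqref{realize} with $H_k=\mu_k\delta_kI_M$.

Finally, let $x\neq0$ be supported on one agent with $\mu_k\delta_k=\ell$. It is not a consensus vector, so $\|x\|_W<\|x\|$. Then \eqref{rayleigh-e} gives $2\theta_e>\ell$.
\end{proof}

Both $\theta$ and $\theta_e$ are proportional to $\mu_o$. Exact diffusion is therefore always stable on a strictly longer interval of step-sizes. When $\Delta=\ell I$, the condition $\theta_e<1$ reduces to the bound $\ell<(5+3\lambda_N(A))/4$ of \cite{large,liyan}.

\appendices

\section{Proof of Lemma \ref{lem-main}}\label{app-main}

By (b), $f\ge0$ and $\nabla f(0)=0$. Let $f^*$ be the convex conjugate of $f$. For convex $f$, condition (a) has two standard consequences (\cite[Theorem 18.15]{bc}, applied to $f\circ L^{-1/2}$). The function $f^*-\frac12\|\cdot\|_{L^{-1}}^2$ is convex, and
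\begin{equation}\label{interp}
f(x')\ge f(x)+\ip{\nabla f(x)}{x'-x}+\tfrac12\|\nabla f(x')-\nabla f(x)\|_{L^{-1}}^2 .
\end{equation}
In particular $f(x)\ge\frac12\|\nabla f(x)\|^2_{L^{-1}}$. Also $f\le\frac12\|\cdot\|_L^2$, so $f^*\ge\frac12\|\cdot\|_{L^{-1}}^2$.

By (a) and Young's inequality, $f(x+d)\le2f(x)+\|d\|_L^2$. Taking $d=-\Pi x$ gives $\sigma\|x-\Pi x\|^2\le4f(x)+2\omega\|x\|_K^2$. Since $\sigma\|\Pi x\|^2\le(\sigma/\gamma)\|x\|_K^2\le\omega\|x\|_K^2$, we obtain
\begin{equation}\label{growth}
\sigma\|x\|^2\le4f(x)+3\omega\|x\|_K^2\qquad\text{for all }x.
\end{equation}
Applying \eqref{growth} directly to the iterates would put the product $\omega/\sigma$ into the rate. Step 4 avoids this.

Write $g_i=\nabla f(x_i)$ and $v_i=x_{i+1}-x_i=-g_i-y_{i+1}$. Let $\bx_i=(x_i+x_{i+1})/2$, and define $\by_i$ and $\bg_i$ in the same way. By linearity,
\begin{equation}\label{mid}
\bx_i-\bx_{i+1}=\bg_i+\by_{i+1},\qquad \by_{i+1}=\by_i+K\bx_{i+1}.
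\end{equation}

\noindent\textbf{Step 1: Dissipation.} From \eqref{rec},
\begin{align*}
\|x_i\|^2-\|x_{i+1}\|^2&=2\ip{x_{i+1}}{g_i+y_{i+1}}+\|v_i\|^2,\\
\|y_i\|_*^2-\|y_{i+1}\|_*^2&=-2\ip{x_{i+1}}{y_{i+1}}+\|x_{i+1}\|_K^2 .
\end{align*}
Since $\frac12\|x_i\|_K^2+\frac12\|x_{i+1}\|_K^2=\|\bx_i\|_K^2+\frac14\|v_i\|_K^2$, it follows that
\[
V_i-V_{i+1}=2\ip{x_{i+1}}{g_i}+\|\bx_i\|_K^2+\|v_i\|_S^2 .
\]
Put
\[
h_i=g_i+\tfrac12Lv_i,\qquad r_i=f(x_i)-\tfrac12\|g_i\|_{L^{-1}}^2\ge0,\qquad r_i^*=f^*(g_i)-\tfrac12\|g_i\|_{L^{-1}}^2\ge0 .
\]
Using $\ip{x_i}{g_i}=f(x_i)+f^*(g_i)$ and completing the square, we get
\begin{equation}\label{dV}
V_i-V_{i+1}=2r_i+2r_i^*+2\|h_i\|_{L^{-1}}^2+\|\bx_i\|_K^2+\|v_i\|_{S-L/2}^2 .
\end{equation}
Here $S-L/2\succeq(1-\theta)S$, so $V_i$ is non-increasing. By convexity of the energy, this also gives $\|\bx_0\|^2+\|\by_0\|_*^2\le V_0$. Condition (a) with $d=v_i/2$ gives $f(\bx_i)\le r_i+\frac12\|h_i\|_{L^{-1}}^2$. Summing \eqref{dV} therefore yields
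\begin{equation}\label{D1}
\sum_{i\ge0}\Big(2f(\bx_i)+\|\bx_i\|_K^2+(1-\theta)\|v_i\|_S^2\Big)\le V_0 .
\end{equation}
By \eqref{growth} and \eqref{D1}, the sequences $\bx_i$ and $v_i$ are square-summable. Hence so are $x_i$, $g_i$ and $y_i$. All series below thus converge, and boundary terms at infinity vanish.

\smallskip
\noindent\textbf{Step 2: The gradients.} We claim that
\begin{equation}\label{D2}
\sum_{i\ge0}f^*(\bg_i)\le V_0 .
\end{equation}
Let $\Lambda_i=f(x_i)+\ip{x_i}{y_i}$. Apply \eqref{interp} with $(x,x')=(x_{i+1},x_i)$, and note that $g_{i+1}-g_i-Lv_i=2(\bg_i-h_i)$. This gives
\[
f(x_i)-f(x_{i+1})\ge-\ip{g_i}{v_i}-\tfrac12\|v_i\|_L^2+2\|\bg_i-h_i\|_{L^{-1}}^2 .
\]
Moreover, $-\ip{g_i}{v_i}=\|v_i\|^2+\ip{y_{i+1}}{v_i}$ and
\[
\ip{x_i}{y_i}-\ip{x_{i+1}}{y_{i+1}}=-\ip{y_{i+1}}{v_i}-\ip{x_i}{Kx_{i+1}}
=-\ip{y_{i+1}}{v_i}-\|\bx_i\|_K^2+\tfrac14\|v_i\|_K^2 .
\]
Therefore
\begin{equation}\label{dL}
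\Lambda_i-\Lambda_{i+1}\ge2\|\bg_i-h_i\|_{L^{-1}}^2-\|\bx_i\|_K^2+\|v_i\|_{S-L/2}^2 .
\end{equation}
Also $\Lambda_0\le\|x_0\|_S^2+\frac14\|x_0\|_K^2+\|y_0\|_*^2=V_0$. Adding \eqref{dV} to \eqref{dL} and summing gives
\[
\sum_{i\ge0}\big(r_i^*+\|h_i\|_{L^{-1}}^2+\|\bg_i-h_i\|_{L^{-1}}^2\big)\le V_0 .
\]
This proves \eqref{D2}, because convexity of $f^*-\frac12\|\cdot\|_{L^{-1}}^2$ gives
\[
f^*(\bg_i)\le\tfrac12(r_i^*+r_{i+1}^*)+\tfrac12\|\bg_i\|_{L^{-1}}^2
\le\tfrac12(r_i^*+r_{i+1}^*)+\|h_i\|_{L^{-1}}^2+\|\bg_i-h_i\|_{L^{-1}}^2 .
\]

\noindent\textbf{Step 3: The dual error.} Let $Y=\sum_{i\ge1}\|\by_i\|_*^2$. Pairing the first relation in \eqref{mid} with $K^\dagger\by_{i+1}$ and using the second gives
\[
\|\by_{i+1}\|_*^2=-\ip{\bg_i}{K^\dagger\by_{i+1}}+\ip{\bx_i}{K^\dagger\by_i}-\ip{\bx_{i+1}}{K^\dagger\by_{i+1}}+\ip{\Pi\bx_i}{\Pi\bx_{i+1}} .
\]
Sum over $i\ge0$ and apply Young's inequality to the first and last terms:
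\[
Y\le\sum_{i\ge0}\|\bg_i\|_*^2+2\ip{\bx_0}{K^\dagger\by_0}+2\sum_{i\ge0}\|\Pi\bx_i\|^2 .
\]
Taking $x=K^\dagger g/\omega$ in $f^*(g)\ge\ip gx-\frac12\|x\|_L^2$ shows that $\|g\|_*^2\le2\omega f^*(g)$. The middle term is at most $2\gamma^{-1/2}\|\bx_0\|\|\by_0\|_*\le\gamma^{-1/2}V_0$. For the last term, $(\gamma+m)\|\Pi x\|^2\le\|x\|_K^2+2f(x)$. By \eqref{D1} and \eqref{D2},
\begin{equation}\label{Y}
Y\le\Big(2\omega+\gamma^{-1/2}+\frac2{\gamma+m}\Big)V_0 .
\end{equation}

\noindent\textbf{Step 4: The primal error.} Let $t=\sqrt{3\omega/\sigma}$, and choose $\tau>0$ with $\tau(\tau+1)=t^2$. Then $\tau\le t\le\tau+\frac12$. Define the moving average
\[
u_0=0,\qquad u_i=\frac{\tau u_{i-1}+\bx_i}{\tau+1}\quad(i\ge1).
\]
It is square-summable, being the convolution of $(\bx_i)$ with a summable kernel. By convexity, $(\tau+1)f(u_i)\le\tau f(u_{i-1})+f(\bx_i)$, so \eqref{D1} gives
\begin{equation}\label{fu}
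\sum_{i\ge0}f(u_i)\le V_0/2 .
\end{equation}
Set $D=\sum_{i\ge1}\|u_i-u_{i-1}\|^2$ and $U=\sum_{i\ge1}\|u_i\|_K^2$. We have $\bx_i=u_i+\tau(u_i-u_{i-1})$ for $i\ge1$, and telescoping gives $2\sum_{i\ge1}\ip{u_i}{u_i-u_{i-1}}=D$. Hence
\begin{equation}\label{split}
\sum_{i\ge1}\|\bx_i\|^2=\sum_{i\ge1}\|u_i\|^2+t^2D .
\end{equation}

To bound the first term, let $\eta_i=\by_i-\tau Ku_i$. Then $\eta_0=\by_0$, and \eqref{mid} gives $\eta_i-\eta_{i-1}=Ku_i$. Thus $\by_i=\eta_i+\tau(\eta_i-\eta_{i-1})$. The same telescoping in the norm $\|\cdot\|_*$ yields $Y=\sum_{i\ge1}\|\eta_i\|_*^2+t^2U-\tau\|\by_0\|_*^2$, and so
\begin{equation}\label{U}
t^2U\le Y+tV_0 .
\end{equation}
Apply \eqref{growth} to $u_i$, and use \eqref{fu}, \eqref{U} and $3\omega/\sigma=t^2$:
\begin{equation}\label{low}
\sum_{i\ge1}\|u_i\|^2\le Y+(2/\sigma+t)V_0 .
\end{equation}

To bound the second term in \eqref{split}, pair the first relation in \eqref{mid} with $u_i$ and sum by parts:
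\[
\sum_{i\ge0}\ip{u_i}{\bg_i+\by_{i+1}}=\sum_{i\ge0}\ip{u_i}{\bx_i-\bx_{i+1}}
=\sum_{i\ge1}\ip{u_i-u_{i-1}}{\bx_i}=(\tau+\tfrac12)D\ge tD .
\]
We have $\ip{u_i}{\bg_i}\le f(u_i)+f^*(\bg_i)$ and $\ip{u_i}{\by_{i+1}}\le\|u_i\|_K\|\by_{i+1}\|_*$. By \eqref{D2} and \eqref{fu}, the left side is therefore at most $\frac32V_0+\sqrt{UY}$. Multiplying by $t$ and using \eqref{U},
\begin{equation}\label{high}
t^2D\le\tfrac32tV_0+\tfrac12(t^2U+Y)\le Y+2tV_0 .
\end{equation}

Since $\gamma^{-1}\le\omega/\sigma$, we have $3t+3\gamma^{-1/2}\le(3\sqrt3+3)\sqrt{\omega/\sigma}\le7/\sigma+3\omega$. Combining \eqref{Y}, \eqref{split}, \eqref{low} and \eqref{high},
\begin{equation}\label{midsum}
\sum_{i\ge1}\big(\|\bx_i\|^2+\|\by_i\|_*^2\big)\le3Y+\Big(\frac2\sigma+3t\Big)V_0
\le9\Big(\frac1\sigma+\omega+\frac1{\gamma+m}\Big)V_0 .
\end{equation}

\noindent\textbf{Step 5: Exponential decay.} By the parallelogram law and $\|x_{i+1}\|_K^2\le2\|\bx_i\|_K^2+\frac12\|v_i\|_K^2$,
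\begin{align*}
V_{i+1}\le\tfrac12(V_i+V_{i+1})
&=\|\bx_i\|^2+\tfrac12\|\bx_i\|_K^2+\|\by_i\|_*^2+\tfrac14\big(\|v_i\|^2+\tfrac12\|v_i\|_K^2+\|x_{i+1}\|_K^2\big)\\
&\le\|\bx_i\|^2+\|\by_i\|_*^2+\|\bx_i\|_K^2+\|v_i\|_S^2 .
\end{align*}
Sum over $i\ge1$. By \eqref{D1}, the last two terms contribute at most $V_0/(1-\theta)$. With \eqref{midsum} and $V_0+V_1\le2V_0$, we get $\sum_{i\ge0}V_i\le9TV_0$.

The recursion is time-invariant, so $\Sigma_n=\sum_{i\ge n}V_i$ satisfies $\Sigma_n\le9TV_n$ for every $n$. Hence $\Sigma_{n+1}\le(1-\frac1{9T})\Sigma_n$, and $\Sigma_n\le9Te^{-n/(9T)}V_0$. Let $j=\lfloor9T\rfloor$. For $n\ge j$, monotonicity gives
\[
V_n\le\frac{\Sigma_{n-j}}{j+1}\le e^{1-n/(9T)}V_0 .
\]
For $n<j$, the same bound follows from $V_n\le V_0$. \hfill$\blacksquare$

\section{Proof of the Upper Bound in Theorem \ref{thm-exact}}\label{app-exact}

Since $\theta\le\ell/2<1$, Lemma~\ref{lem-main} gives $(x_i,y_i)\to0$. The iteration map is differentiable at $0$. Its derivative is the linear map of Lemma~\ref{lem-quad} with $H=\diag\{\mu_k\nabla^2J_k(w^\star)\}$. For any $\varepsilon>0$, there is a norm in which the derivative has operator norm within $\varepsilon$ of its spectral radius. So the left side of \eqref{exact} is at most this spectral radius. Assumption~\ref{ass} gives
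\[
mI\preceq H\preceq\ell I,\qquad \ip{x}{Hx}\ge\sigma\|x\|^2\quad\text{for }x\in\nul(K).
\]
It remains to show that $|z|\le\rho^\star$ whenever $z\neq1$ and $Q(z)x=0$ with $x\ne0$. Write $x=x'+x''$ with $x'\in\nul(K)$ and $x''\in\ran(K)$.

\smallskip
\noindent\textbf{Real eigenvalues.} If $z>1$, then $Q(z)\succ0$. If $z<1-\ell$, then $Q(z)\prec0$. Suppose $\rho^\star<z<1$. Then $1-z<\sigma$, so $Q(z)$ is positive definite on $\nul(K)$. Also $\pi_\ell(z)>0$, that is, $\ell<1-z+\gamma z^2/(1-z)$, so $Q(z)$ is negative definite on $\ran(K)$. Taking $x$ real, we reach the contradiction
\[
0=\ip{x'-x''}{Q(z)x}=\ip{x'}{Q(z)x'}-\ip{x''}{Q(z)x''}>0 .
\]
So every real eigenvalue lies in $[1-\ell,\rho^\star]$.

\smallskip
\noindent\textbf{Non-real eigenvalues.} In the complexified space, choose unit vectors $e'\in\nul(K)$ and $e''\in\ran(K)$ whose span contains $x$. Compress all operators to this span. Then $K$ becomes $\diag\{0,\gamma'\}$ with $\gamma'\ge\gamma$. The operator $I-H$ becomes a Hermitian matrix with eigenvalues $\beta\le\alpha$ and first diagonal entry $\xi$, where
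\[
1-\ell\le\beta\le\xi\le\alpha\le1-m,\qquad \xi\le1-\sigma .
\]
The compression of $Q(z)$ is singular. Multiplying its determinant by $z-1$ shows that $z$ is a root of the real cubic
\begin{equation}\label{cubic}
c(z)=(z-1)(z-\alpha)(z-\beta)+\gamma'z^2(z-\xi).
\end{equation}
Its roots are $z$, $\bar z$ and one real number $z_0$. Since $c(\beta)\le0\le c(\alpha)$, we have $z_0\in[\beta,\alpha]$. The product of the roots gives
\begin{equation}\label{vieta}
(1+\gamma')|z|^2z_0=\alpha\beta .
\end{equation}

\noindent\textbf{Case 1: $\beta\ge0$ or $z_0=\beta$.} If $\beta\ne0$, then \eqref{vieta} gives $(1+\gamma')|z|^2\le\alpha$. If $\beta=0$, dividing \eqref{cubic} by $z$ gives $(1+\gamma')|z|^2=\alpha$. In both situations
\begin{equation}\label{case1}
|z|^2\le\lambda(1-m)\le R(\pi_m)^2,
\end{equation}
because the roots of $\pi_m$ have product $(1-m)/(1+\gamma)=\lambda(1-m)$.

\smallskip
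\noindent\textbf{Case 2: $\beta<0$ and $z_0>\beta$.} If $\alpha<0$, then $z_0<0$ and $\alpha\beta>0$, contradicting \eqref{vieta}. If $\alpha=0$, dividing \eqref{cubic} by $z$ gives $(1+\gamma')|z|^2=\beta<0$, which is impossible. So $\alpha>0$, and $z_0<0$ by \eqref{vieta}.

Put $b=-\beta$ and $s=-z_0\in(0,b)$, and write $s=\alpha bu$. Then \eqref{vieta} says $|z|^{-2}=(1+\gamma')u$. The equation $c(-s)=0$ reads
\[
(1+s)(\alpha+s)(b-s)=\gamma's^2(s+\xi).
\]
In particular $s+\xi>0$. Solving for $\gamma'$ gives
\begin{equation}\label{mono}
(1+\gamma')u=\frac1\alpha+\Big(\frac1\alpha-u\Big)
\left[\Big(1+\frac{1-\xi}{\xi+\alpha bu}\Big)\Big(1+\frac1{bu}\Big)-1\right].
\end{equation}

The polynomial $\chi$ is \eqref{cubic} with the extreme parameters
\[
\alpha_*=1-m\ge\alpha,\qquad b_*=\ell-1\ge b,\qquad \xi_*=1-\sigma\ge\xi,
\]
and with $\gamma$ in place of $\gamma'$. Since $\chi(-b_*)=\gamma b_*^2(\sigma-\ell)<0<\chi(0)$, it has a root $-\alpha_*b_*u_*\in(-b_*,0)$. So \eqref{mono} also holds for the extreme parameters and $u_*$. The other two roots of $\chi$ have product $1/((1+\gamma)u_*)$, which is therefore at most $R(\chi)^2$.

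We claim that $(1+\gamma')u\ge(1+\gamma)u_*$. This is clear if $u\ge u_*$. If $u<u_*$, consider the three quantities $1/\alpha$, $1/\alpha-u$ and the square bracket in \eqref{mono}. Each is positive for both sets of parameters, and none increases when $(u,\alpha,b,\xi)$ is replaced by $(u_*,\alpha_*,b_*,\xi_*)$. This proves the claim, and hence $|z|\le R(\chi)$. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor-exact}}\label{app-cor}

(i) The roots of $\pi_0$ are non-real with product $\lambda$, so $R(\pi_0)=\sqrt\lambda$. Non-real roots of $\pi_\ell$ have squared modulus $\lambda(1-\ell)\le\lambda$. Non-real roots of $\chi$ have squared modulus at most $\lambda$, by \eqref{case1} with $\beta=1-\ell\ge0$.

Real roots of $\chi(z)=(z-1)^2(z-1+\ell)+\gamma z^2(z-1+\sigma)$ lie in $[1-\ell,1-\sigma]$, since outside this interval the two terms cannot cancel. Real roots of $\pi_\ell$ lie in $[1-\ell,1)$. For $\sqrt\lambda\le z<1$ we have $\gamma z^2\ge1-z^2$, and so $\pi_\ell(z)\ge(1-z)(2-\ell)>0$. This proves \eqref{clean}.

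\smallskip
(ii) Let $\rho_0=\max\{1-\sigma,\ell-1,R(\pi_\ell)\}\le\rho^\star$. Then $1-\rho_0\le\sigma$ and $1-\rho_0\le2-\ell\le2(1-\theta)$. We claim that also $1-\rho_0\le4\gamma/\ell$. If $\ell^2<4\gamma$, this follows from $\sigma<\ell$. Otherwise $s=2\gamma/\ell\le\ell/2<1$ satisfies
\[
\pi_\ell(1-s)\le s^2-\ell s+\gamma\le0,
\]
so $R(\pi_\ell)\ge1-s$. Finally, $R(\pi_m)^2\ge\lambda(1-m)\ge1-\gamma-m$, which gives $1-\rho^\star\le\gamma+m$. Adding the four bounds yields $(1-\rho^\star)T\le1+2+4+1=8$.

If $\ell\ge1$, then $1/(\gamma+m)\le\ell/\gamma$, so $(1-\rho_0)T\le11$. The example with identical Hessians has rate at least $\rho_0$ on every network.

\smallskip
(iii) Put $r=\frac{\kappa-1}{\kappa+1}$. Then $m=\sigma=1-r$, $\ell=1+r$ and $\chi(z)=(z-r)\pi_\ell(z)$. The polynomial $\pi_\ell(z)=(z-1)(z+r)+\gamma z^2$ has one root in $(-r,0)$ and one in $(0,1)$. The latter is at most $r$ exactly when $\pi_\ell(r)\ge0$, that is, when
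\[
\lambda\le\frac r{2-r}=\frac{\kappa-1}{\kappa+3}.
\]
Suppose this holds. Then $\pi_m>\pi_\ell>0$ on $(r,1)$, and $\pi_m(z)=(z-1)(z-r)+\gamma z^2$ is positive on the rest of the real line. Its roots are therefore non-real, with modulus $\sqrt{\lambda r}\le r$. Hence $\rho^\star=r$. \hfill$\blacksquare$

\end{document}
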